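\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,slashed}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ph}{\pmb{\varphi}_-}
\newcommand{\Vp}{\pmb{V}_{\!+}}
\newcommand{\Vm}{\pmb{V}_{\!+}^{\mathrm{mod}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Non-degenerate integrated decay for massless Vlasov fields]{A short proof of relatively non-degenerate integrated decay for massless Vlasov fields on Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integrated local energy decay estimate without relative degeneration of Bigorgne and Velozo Ruiz, for the same $W^{1,1}_{x,p}$ norm and the same radial weight. In suitable hyperboloidal coordinates, the massless Vlasov operator on Schwarzschild is a free transport operator with a radial drift. Once the equation is used to eliminate the momentum derivative, the commuted system is triangular and can be integrated along each null geodesic. Near the photon sphere, the field itself is controlled by a logarithmic Hardy inequality, which involves no derivative of the correction term in the modified commutator.
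\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathcal S,g)$ be the exterior of a Schwarzschild black hole of mass $M>0$. Let $\mathcal P\subset T^*\mathcal S$ be its \emph{null-shell}, the set of future-directed null covectors, and $\pi\colon\mathcal P\to\mathcal S$ the projection. This article concerns the \emph{massless Vlasov equation}
\begin{equation}\label{vlasov}
\X_g(f)=0,
\end{equation}
where $\X_g$ is the geodesic spray and $f\colon\mathcal P\to\mathbb R$.

Because null geodesics can be trapped at $r=3M$, an integrated local energy decay estimate (ILED) for the usual energy of $f$ must degenerate there. Bigorgne and Velozo Ruiz \cite{BV} constructed a first order energy for which the bulk term and the boundary term are comparable on every bounded range of $r$. Our purpose is to prove their theorem by a much shorter argument. No estimate from \cite{BV} is used.

\subsection{State of the art}

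\subsubsection{Massless Vlasov fields}
Andersson--Blue--Joudioux \cite{ABJ} proved a degenerate ILED on very slowly rotating Kerr spacetimes. On Schwarzschild, Bigorgne \cite{B} obtained polynomial decay by weighted energy estimates and showed that a loss at the photon sphere is unavoidable. Decay has also been derived from estimates on the momentum support, by Velozo Ruiz \cite{V} and Weissenbacher \cite{W}. To our knowledge, the only earlier proof of Theorem \ref{main} is that of \cite{BV}.

\subsubsection{Wave equations and trapping}
Estimates without relative degeneration were first found for waves, by Holzegel--Kauffman \cite{HK} and Mavrogiannis \cite{M}. The time function that we use, and the resulting form of the metric, are taken from \cite{M}. Defining functions for the sets of future- and past-trapped geodesics were used by Dyatlov \cite{D}.

\subsection{The main result}

All the objects in this subsection are those of \cite{BV}.

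\subsubsection{Coordinates}
Set $\Omega^2=1-\frac{2M}r$, $\omega=(1+\frac{6M}r)^{1/2}$ and $\dr r^*=\Omega^{-2}\dr r$, so that
\[
g=\Omega^2(-\dr t^2+|\dr r^*|^2)+r^2g_{\mathbb S^2}.
\]
We parametrise $\mathcal P$ by $(t,r^*,p_{r^*},\eta)$, where $\eta=(\theta,\phi,p_\theta,p_\phi)\in T^*\mathbb S^2$. Then
\[
p_t=-\big(p_{r^*}^2+\Omega^2r^{-2}\ell^2\big)^{1/2},\qquad \ell=|\slashed p|=\big(p_\theta^2+p_\phi^2/\sin^2\theta\big)^{1/2}.
\]
Let $\X_\ell$ be the symplectic gradient of $\ell$ on $T^*\mathbb S^2$. Fix $R_0>3M$ and put $t^*=t+2M\log(r-2M)$. Let $\tau$ be the continuous function equal to $t^*$ for $r\le R_0$ and to $t-r^*-u_0$, with $u_0$ constant, for $r\ge R_0$. Its level sets are denoted $\Sigma_\tau$.

\subsubsection{Weight functions and commutation vector fields}
Fix a cutoff $0\le\chi_N\le1$, equal to $1$ for $r\le2.5M$ and to $0$ for $r\ge2.7M$. Define
\begin{gather*}
p_N=p_t+\chi_N(r)\,r^2\,\frac{p_t-p_{r^*}}{M^2\Omega^2},\qquad
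\ph=\frac r{\Omega^2}\Big(p_{r^*}+\omega\Big(1-\frac{3M}r\Big)p_t\Big),\\
\Vp=\frac r{\Omega^2}\Big(\omega\Big(1-\frac{3M}r\Big)\partial_t+\partial_{r^*}\Big)-\frac1{\Omega^2}\Big(\Big(1-\frac{3M}r\Big)p_{r^*}+\frac{p_t}\omega\Big)\partial_{p_{r^*}},\qquad
\Vm=\Vp+\Phi\, r\ph\partial_{p_{r^*}},
\end{gather*}
where the correction term $\Phi$ solves
\begin{equation}\label{Phi}
\X_g(\Omega\Phi)+\frac{|p_t|}{r\omega\Omega^2}\,\Omega\Phi=\frac{r+3M}{r^4\omega^3}\,|p_t|\,\Omega,\qquad \Phi|_{t^*=0}=0.
\end{equation}

\subsubsection{The energy fluxes}
The volume form of $\mathcal P$ is $\dr\mu_{\mathcal P}=|p_t|^{-1}\dr t\,\dr r\,\dr p_{r^*}\dr\eta$. The flux measure $\dr\mu_\tau=|p_{n_{\Sigma_\tau}}|\,\dr\mu_{\pi^{-1}(\Sigma_\tau)}$ is the restriction of $|\iota_{\X_g}\dr\mu_{\mathcal P}|$ to $\pi^{-1}(\Sigma_\tau)$. For a function $h$ on $\mathcal P$, let
\[
\mathbb E[h](\tau)=\int_{\pi^{-1}(\Sigma_\tau)}|h|\,\dr\mu_\tau,\qquad \mathcal E[h]=\mathbb E\big[e[h]\big],
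\]
where
\begin{align*}
e[h]={}&|p_Nh|+|\ph\partial_th|+|\ph\X_\ell h|+|p_N\Vm h|\\
&+|p_N|^{\frac34}|r^{-1}\ph|^{\frac14}|\Vp h|+\Omega^{\frac12}|p_t|^{\frac34}|r^{-1}\ph|^{\frac54}|\partial_{p_{r^*}}h|.
\end{align*}

\subsubsection{Statement of the main result}
With $R_0$ and $\chi_N$ fixed, the constants $c,C>0$ and those implicit in $\lesssim$ and $\sim$ depend only on $M$. We write $w=r^{-1}\log^{-2}(2+r)$.

\begin{theorem}[{ILED without relative degeneration, \cite[Theorem 1.1]{BV}}]\label{main}
Every $C^1$ solution $f$ of \eqref{vlasov} with $\mathcal E[f](0)<\infty$ satisfies
\[
\sup_{\tau\ge0}\mathcal E[f](\tau)+\int_0^\infty\mathcal E[wf](\tau)\,\dr\tau\le C\,\mathcal E[f](0).
\]
\end{theorem}

\subsection{Difficulties of the problem}

Two points account for most of the proof in \cite{BV}.
\begin{itemize}
\item[(a)] The equations for $\Vp f$ and $\partial_{p_{r^*}}f$ feed into each other. They are closed there by means of three regions of phase space, a further commutator, several multipliers, and a comparison of the sizes of the coupling coefficients.
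\item[(b)] The degeneracy of the ILED for $f$ itself is removed by a Sobolev inequality along $\Vm$. This requires a bound on $\partial_{p_{r^*}}\Phi$, for which the commuted analysis is repeated in \cite[Appendix A]{BV}.
\end{itemize}

\subsection{Ideas and strategy of the proof}

\subsubsection{Step 1: A normal form}
We use the hyperboloidal time $s$ of \cite{M}, the variable $y=3\sqrt3M/r$ and its conjugate momentum $k$. The Hamiltonian becomes $\sqrt{k^2+\ell^2}+\beta(y)k$, while $\ph=-yk$ and $\Vp=-y\partial_y$. Related expressions for $\ph$ and $\Vp$ are recorded in \cite[Appendix B]{BV}. We carry out the whole proof in these variables, where each commutator takes one line to compute.

\subsubsection{Step 2: A triangular system}
The Vlasov equation expresses $k\partial_kf$ through $\partial_yf$, $k\partial_sf$ and one further derivative $Kf$, which is \emph{conserved}. A substitution of this kind is made near the horizon in \cite[Section 5.4]{BV}. Made everywhere, it removes the coupling in (a). Four quantities are then estimated one after the other along a single geodesic.

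\subsubsection{Step 3: A Hardy inequality}
The time that a geodesic spends near the trapped set is bounded by a logarithmic weight, as in \cite[Section 4.1]{BV}. We absorb this weight by a Hardy inequality, applied only where $\Vp f$ is controlled without degeneration: on $\Sigma_0\cap\{r<R_0\}$, where $\Phi=0$, and away from $\{\ph=0\}$. Problem (b) then does not arise.

\subsection{Structure of the article}
Section \ref{S2} contains the normal form and Section \ref{S3} the weights. The degenerate ILED is proved in Section \ref{S4}, and the commuted equations are derived in Section \ref{S5}. Section \ref{S6} proves Theorem \ref{main}.

\section{Preliminaries}\label{S2}

\subsection{Hyperboloidal coordinates}

Let
\[
b=3\sqrt3M,\qquad y=\frac br,\qquad \beta=\omega\Big(\frac{3M}r-1\Big),\qquad s=\frac1b\Big(t+\int_{3M}^r\frac{\beta}{\Omega^2}\,\dr r\Big).
\]
A prime on a function of $y$ denotes $\dr/\dr y$. We have $\omega\in(1,2)$, $y=\frac{\sqrt3}2(\omega^2-1)$ and $\beta=\frac12\omega(\omega^2-3)$. Hence $\beta$ equals $-1$ at infinity, $0$ at $r=3M$ and $1$ at the horizon, and
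\begin{equation}\label{beta}
1-\beta^2=\Omega^2y^2,\qquad \beta'=\frac y\omega,\qquad \beta''=\frac{1+3M/r}{\omega^3}\in(0,1),\qquad \frac{1+\beta}{y\beta'}=\frac{2\omega(\omega+2)}{3(\omega+1)^2}\in\Big(\frac12,\frac23\Big).
\end{equation}
We will constantly use that $w\lesssim y\lesssim1$, $\beta'\sim y$, $1+\beta\sim y^2$ and $1-\beta\sim\Omega^2$.

\subsection{The null-shell}

Put $E=-bp_t$ and $P=-bp_{r^*}$. Since $b\,\dr s=\dr t+\beta\,\dr r^*$ and $b\,\dr y=-(1-\beta^2)\dr r^*$,
\[
p_t\,\dr t+p_{r^*}\dr r^*=-E\,\dr s+k\,\dr y,\qquad k=\frac{P-\beta E}{1-\beta^2}.
\]
Therefore
\[
r^2g^{-1}(p,p)=\frac{P^2-E^2}{1-\beta^2}+\ell^2=-(E-\beta k)^2+k^2+\ell^2.
\]
Set $\rho=\sqrt{k^2+\ell^2}$ and $v=k/\rho\in[-1,1]$. On $\mathcal P$ we obtain
\begin{equation}\label{EP}
E=\rho+\beta k,\qquad P=k+\beta\rho,\qquad E-\beta P=(1-\beta^2)\rho,\qquad |P|\le E.
\end{equation}
From now on $\partial_s,\partial_y,\partial_k$ refer to the coordinates $(s,y,k,\eta)$ on $\mathcal P$. Hamilton's equations give $\X_g=r^{-2}\rho\,\T$, where
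\begin{equation}\label{T}
\T=\partial_s+(v+\beta)\partial_y-\beta'k\partial_k+\frac\ell\rho\,\X_\ell .
\end{equation}
The functions $E$ and $\ell$ are conserved, and $\partial_s=b\partial_t$ and $\X_\ell$ commute with $\T$. As $\partial_kP=E/\rho$, we also have
\begin{equation}\label{dp}
\partial_{p_{r^*}}=-\frac{b\rho}E\,\partial_k,\qquad \dr\mu_{\mathcal P}=\frac{r^2}\rho\,\dr s\,\dr y\,\dr k\,\dr\eta.
\end{equation}

\subsection{The energy space}

An \emph{orbit} is an integral curve of $\T$, parametrised by $s$. When arguing along orbits we discard two invariant null sets, $\{\ell=0\}$ and $\{E=\ell\}\supset\{k=0\}$. For a function $G$ and a given orbit, $G(0)$ is the value of $G$ on $\Sigma_0$, while $\sup G$ and $\int G\,\dr s$ are taken over the part of the orbit in $\{\tau\ge0\}$.

\begin{lemma}\label{flux}
We have $\tau=bs+S(y)$ with $S$ and $S'$ bounded, $0<\T\tau\lesssim1$, and $\dr\mu_\tau=b^{-1}(\T\tau)\,\dr y\,\dr k\,\dr\eta$. Traced backwards from $\{\tau\ge0\}$, every orbit meets $\Sigma_0$ exactly once, and meets $\{t^*=0\}$ there or earlier. For $G\ge0$ and $\tau\ge0$,
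\begin{equation}\label{orbits}
\mathbb E[G](\tau)\le\int(\sup G)\,\dr\mu_0,\qquad \int_0^\infty\mathbb E[G](\tau)\,\dr\tau=\int\Big(\int G\,\T\tau\,\dr s\Big)\dr\mu_0 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\dr S/\dr r$ equals $\Omega^{-2}(1-\beta)-1$ for $r<R_0$ and $-\Omega^{-2}(1+\beta)$ for $r>R_0$. So $S'$ and $\T\tau=b+S'(v+\beta)$ are bounded. Also $\T\tau>0$, because $\X_gt^*\ge|p_t|$ and $\X_g(t-r^*)=\Omega^{-2}(|p_t|-p_{r^*})>0$.

Orbits extend to $s=-\infty$. Indeed, on a bounded interval of $s$ the momentum $k$ is bounded, so $v$ stays away from $-1$ and $\T y>0$ near the horizon. The bound $\T y\le1+\beta\lesssim y$ prevents $y$ from reaching $0$ backwards. Thus $\tau\to-\infty$ backwards. The same holds for $t^*$, since $|\dr r/\dr t^*|\le1$ and $t^*-\tau$ is bounded for bounded $r$. Moreover $t^*\ge\tau$.

By \eqref{dp}, $\iota_{\X_g}\dr\mu_{\mathcal P}=\iota_\T(\dr s\,\dr y\,\dr k\,\dr\eta)$, which gives $\dr\mu_\tau$. As $\T$ is divergence free, the flow carries $\dr\mu_0$, restricted to the orbits that reach $\Sigma_\tau$, to $\dr\mu_\tau$. This proves \eqref{orbits}.
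\end{proof}

\section{Weight functions}\label{S3}

\subsection{The decreasing weights}

We use the weights
\[
z=(1+\beta)|k|,\qquad m=E+z,\qquad q=\frac zE,\qquad \sigma=(1-\beta)q=\frac{|P-\beta E|}E\le2,
\]
and the damping rates
\[
\nu=\beta'-\frac{v+\beta}y,\qquad \lambda=\beta'\,\frac{1-v}{1+\beta}\sim\frac{1-v}y.
\]

\begin{lemma}\label{weights}
There holds
\begin{equation}\label{rates}
\T k=-\beta'k,\qquad \T\rho=-\beta'v^2\rho,\qquad \T(yk)=-\nu\,yk,\qquad \T z=-\lambda z,
\end{equation}
so $z$, $m$ and $q$ are non-increasing along orbits. Moreover,
\begin{equation}\label{nu}
\nu\sim y+\lambda\sim\frac m{y\rho},\qquad m\sim|p_N|,\qquad\text{and}\qquad \nu\sim\lambda\ \text{ on }\{q\le\tfrac1{30}\}.
\end{equation}
\end{lemma}

\begin{proof}
The identities are read off from \eqref{T}. By \eqref{beta},
\[
y\nu=(y\beta'-1-\beta)+(1-v)\sim y^2+1-v.
\]
Distinguishing the two signs of $v$ gives
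\[
m/\rho=1-v+2(1+\beta)\max(v,0)\sim y^2+1-v.
\]
This proves the first part of \eqref{nu}, and also that $\rho-k\le m\le\rho-k+2z$. If $q\le\frac1{30}$, it follows that $m\le2\rho(1-v)$, whence $\nu\lesssim\lambda$.

Finally, $E-P=(1-\beta)(\rho-k)$ gives $|p_N|\sim E+\chi_N(\rho-k)\lesssim m$. Conversely, for $r\ge2.5M$ we have $z\lesssim E$, because $\sigma\le2$. For $r\le2.5M$ we have $\beta\ge0$, so $|k|\le E+(\rho-k)$.
\end{proof}

\subsection{Trapping weight functions}

The next weight vanishes on the future-trapped geodesics. It is a rescaling of the weight $\varphi_+$ of \cite{BV}.

\begin{lemma}\label{J}
The function $J=\beta+P/E$ satisfies $\T J=\beta'J$, $|J|\le2$ and $2|\beta|\le|J|+2q$.
\end{lemma}

\begin{proof}
By \eqref{EP}, $kEJ=E^2-\ell^2$ is conserved, and $\T k=-\beta'k$. The bounds follow from $|P|\le E$ and $J=2\beta+(1-\beta^2)k/E$.
\end{proof}

The last weight will multiply the conserved derivative $Kf$.

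\begin{lemma}\label{kappa}
Let $\kappa=\sigma^{1/4}(1+\beta)^{1/2}\sim\sigma^{1/4}y$. On $\{q\le\frac1{30}\}$ we have $\T\kappa\le-c\,\dfrac\nu{1-\beta}\,\kappa$.
\end{lemma}

\begin{proof}
We have $\kappa^4=(1+\beta)^3(1-\beta)|k|/E$ and $\rho\,\T y=P$. Substituting $P=\beta E+(1-\beta^2)k$ and $\rho=E-\beta k$,
\[
4\rho\,\T\log\kappa=\beta'\Big(\frac{(2-4\beta)P}{1-\beta^2}-\rho\Big)=-\frac{\beta'}{1-\beta^2}\Big[(1-2\beta+3\beta^2)E-(2-3\beta)(1-\beta^2)k\Big].
\]
The square bracket is at least $(\frac23-5\sigma)E\ge E/3$, since $\sigma\le2q\le\frac1{15}$. To conclude, note that $E\sim m$ here, so $\frac{\beta'E}{(1+\beta)\rho}\sim\nu$ by \eqref{nu}.
\end{proof}

\section{Energy boundedness and integrated energy decay estimates}\label{S4}

The rate $\lambda$ vanishes on incoming radial rays. The following lemma compensates for this, and is the source of the logarithm in $w$.

\begin{lemma}\label{ode}
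Let $G,H\ge0$ satisfy $\T G\le-\lambda G+H$ along an orbit, with $G$ locally Lipschitz. Then
\[
\sup G+\int(\lambda+w)G\,\dr s\lesssim G(0)+\int H\,\dr s.
\]
\end{lemma}

\begin{proof}
Integrating the inequality bounds $\sup G+\int\lambda G\,\dr s$. The nonnegative function
\[
F(y)=\int_y^{b/(2M)}\frac w{1+\beta}\,\dr y\sim\int_{2M}^rw\,\dr r
\]
is bounded, and $\T F=-w+(w/\beta')\lambda$. Hence $\T(FG)\le-wG+C\lambda G+CH$, and we integrate again.
\end{proof}

\begin{proposition}[Degenerate ILED]\label{deg}
Every solution $f$ of \eqref{vlasov} satisfies
\[
\sup_{\tau\ge0}\mathbb E[mf](\tau)+\int_0^\infty\mathbb E\big[w(z+E|J|)f\big](\tau)\,\dr\tau\lesssim\mathbb E[mf](0).
\]
\end{proposition}

\begin{proof}
Along an orbit, $\sup m=m(0)$. Lemma \ref{ode} gives $\int wz\,\dr s\lesssim z(0)$, and Lemma \ref{J} gives $\int w|J|\,\dr s\lesssim\int\T|J|\,\dr s\le2$. Multiply by the constant $|f|$ and apply \eqref{orbits}.
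\end{proof}

\section{Commutation vector fields}\label{S5}

\subsection{Trapping vector fields}

\begin{lemma}\label{dict}
Let $\gamma=br\Phi\rho/E$ and $W=\partial_y-\gamma k\partial_k$. Then
\[
\ph=-yk,\qquad \Vp=-y\partial_y,\qquad \Vm=-yW,
\]
and
\begin{equation}\label{gamma}
\T\gamma+\beta'(1+v^2)\gamma=\beta'',\qquad \gamma|_{t^*=0}=0.
\end{equation}
\end{lemma}

\begin{proof}
First, $\ph=-r(P-\beta E)/(b\Omega^2)=-yk$. Next, \eqref{beta} and \eqref{EP} give
\begin{equation}\label{key}
\frac{|p_t|+\beta p_{r^*}}{\omega\Omega^2}=\frac{E-\beta P}{b\,\omega\Omega^2}=\frac{\beta'\rho}r.
\end{equation}
The left-hand side is the coefficient of $\partial_{p_{r^*}}$ in $\Vp$, so $\Vp P=-y\beta'\rho=-y\partial_yP$. Since also $\Vp s=0$ and $\Vp y=-y$, we get $\Vp=-y\partial_y$. The formula for $\Vm$ then follows from \eqref{dp}.

Finally, $\X_g\log(\Omega/r)=\beta p_{r^*}/(r\omega\Omega^2)$. With \eqref{key}, this turns \eqref{Phi} into
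\[
\X_g(r\Phi)+\frac{\beta'\rho}{r^2}\,r\Phi=\frac{\beta''|p_t|}{r^2},\qquad\text{that is,}\qquad \T(br\Phi)+\beta'\,br\Phi=\beta''\frac E\rho.
\]
As $\T\rho=-\beta'v^2\rho$, this is \eqref{gamma}.
\end{proof}

\subsection{The correction term}

The next bound is all that we need about $\Phi$.

\begin{lemma}\label{corr}
On $\{t^*\ge0\}$ we have $0\le y\gamma\lesssim(y^2\rho/m)^{1/4}$. In particular, $y\gamma\lesssim1$ and $y\gamma|v|\lesssim(z/m)^{1/4}$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, $\gamma\ge0$. Let $\Gamma=\gamma\,y^{1/2}(m/\rho)^{1/4}$. Using $\T m\le0$, $\T\log y=\beta'-\nu$ and \eqref{nu},
\[
\T\Gamma\le\Big(-\beta'(1+v^2)+\frac{\beta'-\nu}2+\frac{\beta'v^2}4\Big)\Gamma+Cy^{\frac34}\nu^{\frac14}\le-\frac\nu2\,\Gamma+C\nu.
\]
Since $\Gamma=0$ at $t^*=0$, it is bounded, which is the first claim. The other two follow from $y^2\rho\lesssim m$, $|v|\le|v|^{1/4}$ and $y^2\rho|v|\sim z$.
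\end{proof}

\begin{remark}
The function $\gamma$ itself is unbounded. On an incoming radial ray, \eqref{gamma} reads $((1+\beta)^2\gamma)'=(1+\beta)\beta''$, so $\gamma\sim r$ once $r$ has been halved. The bound on $\Phi$ stated in Proposition A.1 of the arXiv version of \cite{BV} is therefore too strong for far-away incoming particles. Lemma \ref{corr} takes its place.
\end{remark}

\subsection{The commuted equations}

From now on $f$ is a $C^1$ solution of \eqref{vlasov}. As $\dr f$ is invariant under the flow, $Zf$ is smooth along orbits and $\T(Zf)=[\T,Z]f$, for every smooth vector field $Z$. Let
\[
K=E\partial_s+\ell\,\X_\ell,\qquad U=\frac{1+\beta}{\beta'}\,\partial_yf,\qquad \alpha=\frac{(1+\beta)\beta''}{(\beta')^2}.
\]
Then $|U|\sim y|\partial_yf|$, the function $\alpha$ is bounded, and $\partial_sf$, $\X_\ell f$ and $Kf$ are constant along orbits.

\begin{proposition}\label{comm}
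There holds
\begin{align}
\beta'\rho\,k\partial_kf&=P\partial_yf+Kf-\beta k\partial_sf,\label{c1}\\
\T U+\lambda U&=\frac\alpha\rho\,\big(Kf-\beta k\partial_sf\big),\label{c2}\\
\T(yWf)+\nu\,yWf&=\frac{y\gamma v}\rho\,\big(k\partial_sf+E\partial_yf\big).\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Identity \eqref{c1} is $\rho\,\T f=0$, with $\rho=E-\beta k$. From \eqref{T},
\[
[\T,\partial_y]=-\beta'\partial_y+\beta''k\partial_k,\qquad [\T,k\partial_k]=-v(1-v^2)\partial_y+v^2\frac\ell\rho\,\X_\ell.
\]
Since $\T\frac{1+\beta}{\beta'}=(v+\beta)(1-\alpha)$, the first commutator gives
\[
\T U=(v-1)\partial_yf+\alpha\big(\beta'k\partial_kf-(v+\beta)\partial_yf\big),
\]
which is \eqref{c2} by \eqref{c1}. The two commutators and \eqref{gamma} give
\[
\T(Wf)+\beta'Wf=\gamma v\Big(v\Big(\beta'k\partial_kf-\frac\ell\rho\X_\ell f\Big)+(1-v^2)\partial_yf\Big)=\gamma v\big(v\partial_sf+(1+\beta v)\partial_yf\big),
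\]
where the second equality uses $\T f=0$. Multiplying by $y$ yields \eqref{c3}.
\end{proof}

\section{Integrated energy decay estimates without relative degeneration}\label{S6}

\subsection{Energy densities}

Let $a=a_1+a_2+a_3+a_4$, where
\[
a_1=y|k|\big(|\partial_sf|+|\X_\ell f|\big),\qquad a_2=\kappa|Kf|,\qquad a_3=m^{\frac34}z^{\frac14}|U|,\qquad a_4=my|Wf|.
\]

\begin{lemma}\label{dens}
We have $e[f]\sim m|f|+a$ and $e[wf]\lesssim w\,e[f]$.
\end{lemma}

\begin{proof}
Recall that $|p_N|\sim m$ and $|r^{-1}\ph|\sim z$. By Lemma \ref{dict}, the first five terms of $e[f]$ have a sum comparable to $m|f|+a_1+a_4+a_3$. By \eqref{dp} and \eqref{c1}, the last term is comparable to
\[
\sigma^{\frac14}y^2\rho\,|k\partial_kf|\sim\kappa\,\big|P\partial_yf+Kf-\beta k\partial_sf\big|.
\]
Here $\kappa|k\partial_sf|\lesssim a_1$ and $\kappa|P\partial_yf|\lesssim q^{1/4}E|U|\le a_3$. So, up to $a_1+a_3$, the last term can be exchanged with $a_2$.

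For the second claim, only $\Vp$ and $\Vm$ act on $w$. Both give $r\partial_rw=O(w)$, and both carry a weight $O(|p_N|)$ in $e$.
\end{proof}

\subsection{Boundedness and ILED for the derivatives}

\begin{proposition}\label{der}
Along every orbit, $\sup a+\int wa\,\dr s\lesssim a(0)$. Consequently,
\[
\sup_{\tau\ge0}\mathbb E[a](\tau)+\int_0^\infty\mathbb E[wa](\tau)\,\dr\tau\lesssim\mathbb E[a](0).
\]
\end{proposition}

\begin{proof}
The second claim follows from the first by \eqref{orbits}. Since $q$ is non-increasing, the orbit consists of an interval $I_1=\{q\ge\frac1{30}\}$ followed by an interval $I_2=\{q<\frac1{30}\}$. Either may be empty. On $I_1$ we have $m\sim z$ and $E+\ell\lesssim\rho\le E+|k|\lesssim|k|$, so that
\begin{equation}\label{I1}
y|Kf|\lesssim a_1\qquad\text{and}\qquad my|\partial_yf|\lesssim a_3\qquad\text{on }I_1.
\end{equation}
Recall also that $w\lesssim\nu$.

\smallskip
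\emph{Estimate of $a_1$.} By \eqref{rates}, $\T a_1=-\nu a_1$. Hence $\sup a_1+\int\nu a_1\,\dr s\lesssim a(0)$.

\smallskip
\emph{Estimate of $a_2$.} On $I_1$ we have $a_2\lesssim a_1$ by \eqref{I1}. In particular $a_2\lesssim a(0)$ at the start of $I_2$, whether or not $I_1$ is empty. As $Kf$ is constant, Lemma \ref{kappa} gives
\[
\sup a_2+\int_{I_1}\nu a_2\,\dr s+\int_{I_2}\frac\nu{1-\beta}\,a_2\,\dr s\lesssim a(0).
\]

\emph{Estimate of $a_3$.} The weight $m^{3/4}z^{1/4}$ is non-increasing and $m/\rho\sim y\nu$. So \eqref{c2} yields
\[
\T a_3\le-\lambda a_3+C\nu\Big(a_1+\Big(\frac zm\Big)^{\frac14}y|Kf|\Big).
\]
On $I_1$, the last term in the bracket is $\lesssim a_1$. On $I_2$ it is $\lesssim a_2/(1-\beta)$, because $z/m\le\sigma/(1-\beta)$. Both contributions have just been integrated, so Lemma \ref{ode} gives
\[
\sup a_3+\int(\lambda+w)a_3\,\dr s\lesssim a(0).
\]

\emph{Estimate of $a_4$.} On $I_1$ we use $y\gamma\lesssim1$, $m\lesssim y^2\rho$, \eqref{c1} and \eqref{I1} to get
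\[
a_4\lesssim my|\partial_yf|+y^2\rho|k\partial_kf|\lesssim my|\partial_yf|+y|Kf|+y|k\partial_sf|\lesssim a_1+a_3.
\]
This settles $I_1$, and shows that $a_4\lesssim a(0)$ at the start of $I_2$. On $I_2$, \eqref{c3}, \eqref{nu} and Lemma \ref{corr} give
\[
\T a_4\le-\nu a_4+C\nu\,y\gamma|v|\,\big(a_1+E|U|\big)\le-\nu a_4+C\nu(a_1+a_3).
\]
Since $\nu\sim\lambda$ on $I_2$, the integral of the source is $\lesssim a(0)$. Hence $\sup_{I_2}a_4+\int_{I_2}\nu a_4\,\dr s\lesssim a(0)$.
\end{proof}

\subsection{A logarithmic Hardy inequality}

The weights
\[
q=\frac{(1+\beta)|v|}{1+\beta v},\qquad J=\beta+\frac{v+\beta}{1+\beta v}
\]
depend only on $(y,v)$. We identify subsets of the $(y,v)$-plane with their preimages in $\mathcal P$. Since $2|\beta|\le|J|+2q$ and $(1+\beta)|v|\le2q$, the open set
\[
\mathcal O=\{q<3\epsilon,\ |J|<3\epsilon\}
\]
shrinks to the trapped set $\{\beta=v=0\}$ as $\epsilon\to0$. Consider the vector field
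\[
Y=(\T\tau)\,\partial_y-S'\,\T,\qquad\text{for which}\qquad Y\tau=0,\quad Yf=(\T\tau)\,\partial_yf.
\]
On the trapped set, $\T\tau=b$ and $YJ=2b\beta'>0$. We fix $\epsilon>0$ so small that, on the closure of $\mathcal O$,
\[
2M<r<R_0,\qquad |v|\le\tfrac12,\qquad \T\tau\sim1,\qquad YJ\gtrsim1.
\]
On $\mathcal O$ we then have $w\sim y\sim1$ and $m\sim E\sim\rho$. Let $L=\max\big(0,\log(\epsilon/|J|)\big)$.

\begin{lemma}\label{hardy}
Let $A\subset A'\subset\mathcal O$ be subsets of the $(y,v)$-plane, with $A$ compact and $A'$ open. For all $\tau\ge0$,
\[
\mathbb E[\one_ALEf](\tau)\le C_{A,A'}\,\mathbb E\big[\one_{A'}E(|f|+|\partial_yf|)\big](\tau).
\]
\end{lemma}

\begin{proof}
On $\pi^{-1}(\Sigma_\tau)\cap\mathcal O$ we use the coordinates $(y,k,\eta)$. There $\dr\mu_\tau\sim\dr y\,\dr k\,\dr\eta$ and
\[
Y=b\,\partial_y+S'\Big(\beta'k\partial_k-\frac\ell\rho\,\X_\ell\Big).
\]
Thus $Y\ell=0$, and $\operatorname{div}Y=S'\beta'$, $Yy$, $Yv$ and $YE/E$ are bounded.

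Choose $\psi(y,v)\in C_c^\infty(A')$ with $\one_A\le\psi\le1$. For $j\ge1$, view $L_j=\min(L,j)$ as a continuous function of $J$. Its primitive $\Lambda_j$ vanishing at $0$ satisfies $|\Lambda_j|\le\epsilon$. The field $Y$ is tangent to the boundary of $\mathcal D_j=\{j^{-1}\le\ell\le j\}$, and $\mathcal D_j\cap\operatorname{supp}\psi$ is compact because $|v|\le\frac12$. Integrating by parts with respect to $\dr y\,\dr k\,\dr\eta$,
\[
\int_{\mathcal D_j}\psi L_jE|f|\lesssim\int_{\mathcal D_j}\psi E|f|\,Y\big(\Lambda_j(J)\big)=-\int_{\mathcal D_j}\Lambda_j(J)\operatorname{div}\big(\psi E|f|\,Y\big)\le C_\psi\int_{A'}E\big(|f|+|\partial_yf|\big).
\]
Now let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal N=\{q\le\epsilon,\ |J|\le\epsilon\}$. Outside $\mathcal N$ we have $m\lesssim z+E|J|$. By Lemma \ref{dens} and Propositions \ref{deg} and \ref{der}, it only remains to prove
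\begin{equation}\label{last}
\int_0^\infty\mathbb E[\one_{\mathcal N}Ef](\tau)\,\dr\tau\lesssim\mathcal E[f](0).
\end{equation}

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,\epsilon]$ and to $0$ on $[2\epsilon,\infty)$. Set
\[
A_0=\{q\le2\epsilon,\ |J|\le\epsilon\},\qquad A_1=A_0\cap\{q\ge\epsilon\}.
\]
Since $\T J=\beta'J$ and $\T q=-\lambda q$, we have, almost everywhere along an orbit,
\[
\T\big(\chi(q)L\big)\le-c\,\one_{\mathcal N}+C\,\one_{A_1}L.
\]
Integrate this along the orbit, multiply by the constant $E|f|$, and use \eqref{orbits} with $\T\tau\sim1$ on $\mathcal O$. We obtain
\[
\int_0^\infty\mathbb E[\one_{\mathcal N}Ef]\,\dr\tau\lesssim\mathbb E[\one_{A_0}LEf](0)+\int_0^\infty\mathbb E[\one_{A_1}LEf]\,\dr\tau.
\]
Both terms on the right are handled by Lemma \ref{hardy}.
\begin{itemize}
\item For the first, take $A'=\mathcal O$. On $\pi^{-1}(\Sigma_0)\cap\mathcal O$ we have $t^*=0$, so $\gamma=0$ and $E|\partial_yf|\lesssim a_4$. This term is therefore $\lesssim\mathcal E[f](0)$.
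\item For the second, take $A'=\mathcal O\cap\{q>\epsilon/2\}$. On this set $E\sim z$, so $E(|f|+|\partial_yf|)\lesssim w(z|f|+a_3)$. By Propositions \ref{deg} and \ref{der}, this term is also $\lesssim\mathcal E[f](0)$.
\end{itemize}
This proves \eqref{last}, and with it Theorem \ref{main}. \qed

\end{document}
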